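\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gZ}{\mathsf{Z}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
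\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Do Translation-Invariant Random Circuits Reach\\ the Quantum Gilbert--Varshamov Bound?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nearest-neighbor Clifford circuit of linear depth, with independent random gates, is likely to encode a code on the quantum \emph{Gilbert--Varshamov} (GV) bound. Such a circuit on $n$ qubits has $\Theta(n^2)$ independently chosen gates. We ask what happens on a ring if each layer draws just \emph{one} random two-qubit gate and applies it everywhere. These circuits have linearly many conserved bits, so they are far from unitary $2$-designs at every depth, and the standard analysis does not apply.

We prove that they nevertheless reach the GV bound in depth $O(n)$, which is optimal up to the constant. This holds at every rate and for every large even $n$, with a fixed product state on the ancillas. The same codes achieve the hashing bound on all memoryless Pauli channels. At rate $1/2$ and suitable lengths, the code itself can be taken to be translation invariant.
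\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{stabilizer code} stores $k$ logical qubits in $n$ physical ones. To encode, one adds $n-k$ ancilla qubits in a fixed stabilizer state and runs a Clifford circuit. The \emph{rate} of the code is $k/n$. Its \emph{distance} is the least number of qubits on which an undetectable error can change the stored state.

The usual benchmark for these parameters is the quantum \emph{Gilbert--Varshamov} (GV) bound \cite{EM96,CRSS97}. A uniformly random Clifford encoder of rate $R$ has distance more than $\delta n$ with high probability whenever
\begin{equation}\label{eq:GV}
R<1-h_2(\delta)-\delta\log 3,
\end{equation}
where $h_2$ is the binary entropy function and $\delta<3/4$. A uniformly random Clifford operator is an unstructured object, and it is natural to ask how simple a random encoder can be while still meeting \eqref{eq:GV}.

\paragraph{Translation-Invariant Circuits, and Our Question.}
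Place an even number $n$ of qubits on a ring. A \emph{brickwork} circuit alternates between the two perfect matchings of the ring. In each layer it applies a two-qubit gate to every edge of the current matching. If the gates are independent random Cliffords, then depth $O(n)$ gives a very accurate unitary $2$-design \cite{BHH16}. Every nonidentity Pauli operator is then sent to a nearly uniform one, and \eqref{eq:GV} follows by a union bound.

In this paper all gates of a layer are \emph{equal}.

\begin{definition}\label{def:circuit}
A \emph{random translation-invariant circuit of depth $T$} is obtained by drawing $T$ independent uniform two-qubit Clifford gates, and using the $i$-th gate on every edge of the $i$-th layer of the brickwork.
\end{definition}

These circuits can be run under global control, without addressing individual qubits (see, e.g., \cite{Llo93,Rau05}). They are also a time-dependent version of the ``crystalline'' circuits whose codes were studied numerically by Sommers, Huse and Gullans \cite{SHG23}.

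\begin{question}\label{q:main}
Do random translation-invariant circuits encode codes on the quantum GV bound? If so, at what depth?
\end{question}

We show that they do, at depth $O(n)$.

\begin{remark}[Conserved quantities]\label{rem:conserved}
The design argument cannot be used here. The circuit commutes with rotation by two sites, so it preserves, for every $j$, whether a Pauli operator commutes with its own rotation by $2j$ sites. This gives about $n/4$ conserved bits. The circuit also preserves every linear recurrence that the operator satisfies around the ring. Thus, at any depth, a Pauli operator can reach only an exponentially small fraction of all Pauli operators.
\end{remark}

\begin{remark}[Linear depth is necessary]
After $T\ge1$ layers, an operator on one logical input qubit is supported on at most $2T$ qubits. If $k\geq1$, distance $\delta n$ therefore requires $T\ge \delta n/2$.
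\end{remark}

\paragraph{Our Contributions.}
\begin{enumerate}
\item \textbf{The GV bound at every rate.} We put half of the ancillas in the state $\ket0$ along one arc of the ring, and the other half in the state $\ket+$ along another.

\begin{theorem}[Informal; see Theorem~\ref{thm:main} and its corollaries]
There is an absolute constant $c$ for which the following holds. With the input above, a random translation-invariant circuit of any depth $T\ge cn$ encodes a code on the quantum GV bound, except with exponentially small probability. The code also achieves the hashing bound on every memoryless Pauli channel.
\end{theorem}

The circuit is described by $O(n)$ random bits. No arithmetic assumption on $n$ is needed; for example, $n$ may be a power of two.

\item \textbf{Translation-invariant codes.} If logical qubits and $\ket0$ ancillas alternate around the ring, then the code has rate $1/2$ and is itself invariant under rotation by two sites. Theorem~\ref{thm:invariant} shows that it meets the GV bound at depth $O(n)$, for $n=2L$ and almost every prime $L$.
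\end{enumerate}

We do not treat circuits that are periodic in time as well as in space. Our proofs use the independence of different layers.

\subsection{Related Work}\label{sec:related}

\paragraph{Circuits with Independent Gates.}
Brown and Fawzi \cite{BF13} showed that $O(n\log^2n)$ random Clifford gates on random pairs of qubits reach the GV bound. In one dimension, linear depth suffices by the design theorem of Brand\~ao, Harrow and Horodecki \cite{BHH16}. Shallower circuits, which protect against random errors only, are studied in \cite{GKHJF21}. These works use independent gates at different locations. Exact $2$-designs can be sampled with $O(n)$ random bits \cite{CLLW16}, but by Remark~\ref{rem:conserved} they cannot be translation invariant.

\paragraph{Translation-Invariant Clifford Operators.}
We use the standard description of these operators by matrices of Laurent polynomials \cite{SVW08,Haa13}. The closest earlier work on their coding properties is \cite{SHG23}, which gives numerical evidence that certain circuits, periodic in space and time, produce codes of large distance. We know of no earlier proof that the circuits of Definition~\ref{def:circuit} reach even linear distance at linear depth.

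\paragraph{Random Quasi-Cyclic Codes.}
Classical quasi-cyclic codes meet the GV bound at suitable lengths \cite{CPW69,Kas74,BM06}. There the code is drawn uniformly from an algebraic family, and no circuit is involved. We borrow from this literature the idea of sorting words by the recurrence they satisfy, together with an entropy bound for cyclic codes (Lemma~\ref{lem:entropy}; see \cite{Pir85,BM06}).

\paragraph{Relative Property (T).}
Section~\ref{sec:invariance} adapts the method of Burger \cite{Bur91} and Shalom \cite{Sha99}, which studies the spectral measure of an almost invariant vector on the characters of an abelian subgroup. Combining such an estimate with short products of elementary matrices is also an idea from \cite{Sha99}; see also \cite{Kas07}. We prove the version that we need from scratch. We then use it in a Nash-type inequality, in the spirit of \cite{DS96}.

\subsection{Technical Overview}\label{sec:overview}

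We write a Pauli operator as a vector of four polynomials. It has a \emph{period polynomial}, which is the shortest recurrence it satisfies, and a \emph{signature}, which refines the commutation data of Remark~\ref{rem:conserved}. Both are conserved.

\paragraph{Section~\ref{sec:invariance}: Local layers control long-range gates.}
Suppose that a function on Pauli operators is nearly unchanged by any single layer. We show that it is nearly unchanged by translation-invariant patterns of controlled-$Z$ gates of arbitrary range. Such a pattern may need a very deep circuit, but the loss is only an absolute constant.

\paragraph{Section~\ref{sec:spread}: Spreading in linear depth.}
With constant probability, six random long-range patterns, interleaved with Hadamard gates, spread a Pauli operator about as widely as the conserved quantities allow. By the previous step, a distribution that is not yet spread must be noticeably changed by some local layer. Its collision probability therefore drops by a constant factor in each layer.

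\paragraph{Section~\ref{sec:main}: Recovering the loss from the signature.}
Conservation of the signature makes each possible transition about $2^{n/4}$ times likelier than it is for a random Clifford operator. We cancel this factor by showing that no signature is too popular in the normalizer of the input code. For our input, this amounts to counting solutions of $p_1p_1'+p_2p_2'=Y$ in polynomials of bounded degree. The two arcs of ancillas also exclude all operators with short recurrences, and this is why every length works.

\paragraph{Section~\ref{sec:invariant}: A periodic input.}
We repeat the count for the alternating input, at lengths for which short recurrences are scarce.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Logarithms are in base two, and $H(\cdot)$ is Shannon entropy. We ignore phases, so a Pauli operator on $n$ qubits is a word $v\in(\F_2^2)^n$. Its \emph{weight} is the number of nonzero symbols, and its \emph{type} is the empirical distribution of its symbols. Let $\cT_\tau$ be the set of words of type $\tau$. There are at most $(n+1)^3$ types, and
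\begin{equation}\label{eq:types}
(n+1)^{-3}\,2^{nH(\tau)}\le|\cT_\tau|\le2^{nH(\tau)}.
\end{equation}
A distribution on $\F_2^2$ that puts mass at most $\delta\le3/4$ on the nonzero symbols has entropy at most $h_2(\delta)+\delta\log3$.

\paragraph{Stabilizer Codes.}
The \emph{normalizer} $\cN$ of a code is the linear space of Pauli operators that commute with its stabilizer. Two errors have the same syndrome exactly when their sum is in $\cN$. The distance is at least the least weight of a nonzero element of $\cN$. A Clifford circuit $U$ acts linearly on Pauli operators. If the input code has normalizer $\cN_0$, then the output code has normalizer $U\cN_0$. A uniform two-qubit Clifford gate acts as a uniform element of $\mathrm{Sp}_4(\F_2)$.

\paragraph{Layers as Polynomial Matrices.}
Let $n=2L$. We divide the ring into \emph{cells} $j\in\Z_L$, each with two qubits $(j,1)$ and $(j,2)$. Set
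\[
\Lambda=\F_2[t,t^{-1}],\qquad \cR=\Lambda/(t^L+1).
\]
A Pauli operator is a vector $v=(x,z)=(x_1,x_2,z_1,z_2)\in\cR^4$. The coefficients of $t^j$ in $x_i$ and $z_i$ are its $X$-part and $Z$-part on qubit $(j,i)$. Write $\bar a(t)=a(t^{-1})$, and $A^*=\bar A^{T}$ for a matrix $A$. Let
\[
\cH=\left\{\mat{a}{b}{\bar b}{c}\;:\;a,b,c\in\Lambda,\ \bar a=a,\ \bar c=c\right\}
\]
be the additive group of Hermitian matrices. For $A\in\mathrm{GL}_2(\Lambda)$ and $B\in\cH$, define invertible $\Lambda$-linear maps
\[
\gC(A)(x,z)=\big(Ax,(A^*)^{-1}z\big),\qquad \gZ(B)(x,z)=(x,z+Bx).
\]
Then $\gC(A)\gC(A')=\gC(AA')$, $\gZ(B)\gZ(B')=\gZ(B+B')$, and
\begin{equation}\label{eq:conj}
\gC(A)^{-1}\,\gZ(B)\,\gC(A)=\gZ(A^*BA).
\end{equation}
A layer that acts within cells is a constant matrix from $K=\mathrm{Sp}_4(\F_2)$. The other layers pair $(j,2)$ with $(j+1,1)$, so they form the group
\[
K'=\gC(D)^{-1}K\,\gC(D),\qquad D=\diag(1,t).
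\]
Our circuit is thus a product of independent uniform elements taken alternately from $K$ and $K'$. We allow either group to come first. The group $K$ contains $\gC(A)$ and $\gZ(B)$ for constant $A$ and $B$. It also contains the Hadamard layers $\gH_i$, which exchange $x_i$ and $z_i$.

\paragraph{Periods and Signatures.}
The annihilator in $\Lambda$ of a nonzero $v\in\cR^4$ is generated by a unique nonconstant polynomial $f$ dividing $t^L+1$ in $\F_2[t]$. We call $f$ the \emph{period polynomial} of $v$, and let $\Omega_f$ be the set of vectors with period polynomial $f$. Whenever $f$ is given, we write
\[
g=(t^L+1)/f,\qquad d=\deg f,\qquad f^\circ=\gcd(f,t^d\bar f),\qquad d^\circ=\deg f^\circ .
\]
A vector over $\Lambda$ is \emph{unimodular mod $f$} if no irreducible factor of $f$ divides all its entries. The elements of $\Omega_f$ are exactly the vectors $v=gv^0$ with $v^0\in\Lambda^4$ unimodular mod $f$, and $v$ determines $v^0$ mod $f$. Every matrix in $\mathrm{GL}_4(\Lambda)$ permutes $\Omega_f$.

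\begin{definition}
Let $v=gv^0\in\Omega_f$, where $v^0=(x_1,x_2,z_1,z_2)$. The \emph{signature} of $v$ is
\[
\sigma(v)=y+\bar y \bmod f^\circ,\qquad\text{where }y=\bar x_1z_1+\bar x_2z_2 .
\]
\end{definition}

Changing $v^0$ by a multiple of $f$ changes $y$ by an element of the ideal $(f,\bar f)=(f^\circ)$, so $\sigma$ is well defined. Also, $y+\bar y=(v^0)^*\mat0II0v^0$. This form is preserved by $K$ and by $\gC(D)$. Hence \emph{every layer preserves signatures}.

\paragraph{Elementary Facts.}
We will use the following four lemmas.

\begin{lemma}\label{lem:SL2}
Let $S$ be a finite commutative ring. Every $A\in\SL_2(S)$ is a product of four elementary matrices, that is, matrices of the form $\mat1b01$ or $\mat10b1$.
\end{lemma}
\begin{proof}
The ring $S$ is a product of local rings. In each factor, some entry of the first column of $A$ is a unit. So one row operation makes the lower left entry a unit. A second makes the upper left entry $1$, and a third clears the lower left entry. What remains is elementary.
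\end{proof}

It follows that $\SL_2(\Lambda)\to\SL_2(\cR)\to\SL_2(\Lambda/f)$ are surjections. The last group is transitive on the vectors of $(\Lambda/f)^2$ that are unimodular, since each of them is the first column of a matrix of determinant $1$.

\begin{lemma}\label{lem:hermitian}
Let $f$ be a nonconstant divisor of $t^L+1$.
\begin{enumerate}
\item If $x\in\Lambda^2$ is unimodular mod $f$, then the group $\{Bx \bmod f:B\in\cH\}$ has at least $2^{2d-d^\circ/2}$ elements.
\item Every fiber of the map $y\mapsto y+\bar y$ on $\Lambda/f^\circ$ has at most $2^{d^\circ/2+1}$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, choose $A\in\SL_2(\Lambda)$ with $x\equiv Ae_1 \pmod f$. Then $Bx\equiv(A^*)^{-1}(A^*BA)e_1$, and $B\mapsto A^*BA$ permutes $\cH$. So we may assume $x=e_1$. Now $Bx=(a,\bar b)$, where $b$ is arbitrary and $a$ is any element with $\bar a=a$. If such an $a$ is divisible by $f$, then it is divisible by $\mathrm{lcm}(f,t^d\bar f)$, which has degree $2d-d^\circ$. Hence $1$ and the elements $t^j+t^{-j}$ with $1\le j<d-d^\circ/2$ are linearly independent mod $f$. This gives at least $2^{d-d^\circ/2}$ values for $a$, and there are $2^d$ values for $\bar b$.

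For the second item, the map is $\F_2$-linear. Its image contains the elements $t^j+t^{-j}$ with $1\le j<d^\circ/2$, which are independent mod $f^\circ$. So its rank is at least $d^\circ/2-1$.
\end{proof}

\begin{lemma}[cf.\ \cite{Pir85,BM06}]\label{lem:entropy}
Let $\cE\subseteq\Omega_f$ be nonempty, and let $\tau$ be the average of the types of its elements. Then $\log|\cE|\le2d\,H(\tau)$.
\end{lemma}
\begin{proof}
Let $v$ be uniform in $\cE$. Since $fv=0$, the symbols in any $d$ consecutive cells determine $v$. Thus $\log|\cE|$ is at most the sum of the entropies of these $2d$ symbols. Average over the $L$ positions of the window, and use concavity of entropy.
\end{proof}

\begin{lemma}\label{lem:divisors}
The polynomial $t^L+1$ has $2^{O(L/\log L)}$ divisors in $\F_2[t]$.
\end{lemma}
\begin{proof}
There are at most $2\sqrt L$ irreducibles of degree at most $\frac12\log L$, and each has at most $L+1$ possible exponents in a divisor. Counted with multiplicity, $t^L+1$ has at most $2L/\log L$ other irreducible factors.
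\end{proof}

\section{A Useful Almost-Invariance Lemma}\label{sec:invariance}

Let the maps of Section~\ref{sec:prelim} act on functions $\phi\colon\cR^4\to\mathbb{R}$ by $(M\phi)(v)=\phi(M^{-1}v)$. This action preserves the norm $\|\phi\|^2=\sum_v\phi(v)^2$. Say that $\phi$ is \emph{$\eta$-invariant} if
\[
\|M\phi-\phi\|\le\eta\qquad\text{for all }M\in K\cup K'.
\]
We will often use the inequality $\|MM'\phi-\phi\|\le\|M\phi-\phi\|+\|M'\phi-\phi\|$.

\begin{lemma}\label{lem:relT}
There is an absolute constant $c_0$ such that, for every $L$, every $\eta$-invariant $\phi$ and every $B\in\cH$,
\[
\|\gZ(B)\phi-\phi\|\le c_0\eta .
\]
\end{lemma}

\begin{proof}
Let $\cH^0\subseteq\cH$ be the subgroup in which both diagonal entries have constant term $0$. Every element of $\cH$ is an element of $\cH^0$ plus a constant matrix. So it is enough to treat $B\in\cH^0$.

The maps $\gZ(B)$ with $B\in\cH^0$ act as commuting orthogonal involutions. The function space is therefore an orthogonal sum of nonzero joint eigenspaces $V_\chi$. Here $\chi\colon\cH^0\to\F_2$ is additive, and $\gZ(B)$ acts on $V_\chi$ as $(-1)^{\chi(B)}$. We call the $\chi$ that occur \emph{characters}. For a set $S$ of characters, let $\nu(S)$ be the norm of the projection of $\phi$ onto $\bigoplus_{\chi\in S}V_\chi$. Then $\nu$ is subadditive, and $\nu^2$ is additive on disjoint sets. Let $\nu_*$ be the value of $\nu$ on the set of all nonzero characters. Since $\|\gZ(B)\phi-\phi\|\le2\nu_*$, our goal is to show that $\nu_*=O(\eta)$.

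\paragraph{Coordinates for characters.}
A character is determined by the three sequences
\[
\alpha_j=\chi\mat{t^j+t^{-j}}000,\qquad
\beta_j=\chi\mat0{t^j}{t^{-j}}0,\qquad
\gamma_j=\chi\mat000{t^j+t^{-j}}\qquad(j\in\Z).
\]
They are $L$-periodic, because $\gZ(B)$ acts trivially when $t^L+1$ divides $B$. For a sequence $\xi$, let $\ord\xi=\min\{|j|:\xi_j\ne0\}$, with $\ord0=\infty$. Put $\rho=\min\{\ord\alpha,\ord\gamma\}$. When $\beta\neq0$, also put
\[
o_+=\min\{j\ge0:\beta_j\ne0\},\qquad o_-=\min\{j\ge0:\beta_{-j}\ne0\}.
\]
Both are finite, and their minimum is $\ord\beta$.

\paragraph{Three moves.}
Consider the matrices
\[
A_0=\diag(t^{-1},t),\qquad A_1=\mat1011,\qquad A_2=\mat1101 .
\]
We have $\gC(A_1),\gC(A_2)\in K$. Also $\gC(A_0)\in KK'$, since $A_0=\mat0110\cdot D^{-1}\mat0110D$. For each of these matrices $A$, the map $B\mapsto A^*BA$ permutes $\cH^0$. By \eqref{eq:conj}, $\gC(A)$ carries $V_\chi$ onto $V_{\chi^A}$, where $\chi^A(B)=\chi(A^*BA)$. Consequently,
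\begin{equation}\label{eq:move}
|\nu(S^A)-\nu(S)|\le\|\gC(A)\phi-\phi\|\le2\eta
\end{equation}
for every set $S$ of characters. Multiplying out $A^*BA$ shows that the $j$-th entries $(\alpha_j,\beta_j,\gamma_j)$ are replaced by
\begin{align*}
&(\alpha_j,\ \ \beta_{j+2},\ \ \gamma_j) &&\text{under }A_0,\\
&(\alpha_j,\ \ \beta_j+\alpha_j,\ \ \gamma_j+\alpha_j+\beta_j+\beta_{-j}) &&\text{under }A_1,\\
&(\alpha_j+\gamma_j+\beta_j+\beta_{-j},\ \ \beta_j+\gamma_j,\ \ \gamma_j) &&\text{under }A_2.
\end{align*}

\paragraph{Characters with small $\ord\beta$ have little mass.}
Fix $J=323$, so that $\sqrt{J+1}=18$. Let $B_j=\mat0{t^j}{t^{-j}}0$. We have $\gZ(B_0)\in K$. By \eqref{eq:conj}, $\gZ(B_1)\in K'$, and conjugation by $\gC(A_0)$ takes $\gZ(B_j)$ to $\gZ(B_{j+2})$. So for $|j|\le2J$, the map $\gZ(B_j)$ is a product of $O(1)$ elements of $K\cup K'$. Since $\|\gZ(B_j)\phi-\phi\|=2\nu(\{\beta_j=1\})$, we get
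\begin{equation}\label{eq:near}
\nu(\{\ord\beta\le2J\})=O(\eta).
\end{equation}

\paragraph{Ties have little mass.}
Let $\cD$ be the set of characters with $\beta\ne0$ for which at least one of
\[
o_+-o_-,\qquad o_+-\rho,\qquad o_--\rho
\]
is zero. Choose one of these three differences. Let $S$ be the set of characters with $2J<\ord\beta<\infty$ on which it is zero. For $0\le i\le J$, applying $A_0$ to an element of $S$ exactly $i$ times decreases $o_+$ by $2i$, increases $o_-$ by $2i$, and fixes $\rho$. The chosen difference therefore takes a different value on each of the $J+1$ images of $S$. So these images are disjoint sets of nonzero characters, and one of them has $\nu\le\nu_*/18$. By \eqref{eq:move}, $\nu(S)\le\nu_*/18+2J\eta$. Adding up the three choices and using \eqref{eq:near},
\begin{equation}\label{eq:ties}
\nu(\cD)\le\nu_*/6+O(\eta).
\end{equation}

\paragraph{Every nonzero character is one move from a tie.}
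Let $\chi\ne0$. If $\ord\beta=\rho$, then this value is finite and $\chi\in\cD$. There are two other cases.

Suppose $\ord\beta<\rho$. If $o_+=o_-$, then $\chi\in\cD$. Otherwise, the sequence $(\beta_j+\beta_{-j})_j$ has the same order as $\beta$. After the move $A_1$, the new $\beta$ and the new $\gamma$ both have this order, while $\alpha$ has larger order. So $\chi^{A_1}\in\cD$.

Suppose $\ord\beta>\rho$. If $\ord\alpha=\rho$, then after the move $A_1$ both $\alpha$ and the new $\beta$ have order $\rho$, and the new $\gamma$ has order at least $\rho$. So $\chi^{A_1}\in\cD$. If $\ord\gamma=\rho$, then $\chi^{A_2}\in\cD$ in the same way.

Since $A_1$ and $A_2$ are involutions, the nonzero characters are covered by $\cD$, $\cD^{A_1}$ and $\cD^{A_2}$. By \eqref{eq:move} and \eqref{eq:ties},
\[
\nu_*\le3\nu(\cD)+4\eta\le\nu_*/2+O(\eta).
\]
Hence $\nu_*=O(\eta)$. None of the implied constants depends on $L$.
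\end{proof}

\section{Linear Depth Spreads Every Pauli Operator}\label{sec:spread}

We now bound the transition probabilities of the circuit.

\begin{theorem}\label{thm:spread}
There is an absolute constant $c$ with the following property. Let $U$ be a random translation-invariant circuit of depth $T\ge cn$. For every nonconstant $f\mid t^L+1$ and all $v,w\in\Omega_f$,
\[
\Pr[Uv=w]\le18\cdot2^{-4d+d^\circ/2}.
\]
The probability is zero unless $\sigma(v)=\sigma(w)$.
\end{theorem}

\begin{proof}
The last sentence was observed in Section~\ref{sec:prelim}. Put $\theta=2\cdot2^{-4d+d^\circ/2}$, and note that $\theta\ge2^{-2n}$. We use the following claim, which is proved afterwards.

\begin{claim}\label{cl:nash}
There is an absolute constant $c_1\ge1$ such that every $\eta$-invariant probability distribution $\phi$ supported on $\Omega_f$ satisfies
\[
\|\phi\|^2\le c_1\eta^2+8\theta .
\]
\end{claim}

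Let $\phi_i$ be the distribution of the image of $v$ after $i$ layers, where $i\ge1$. It is invariant under the group from which layer $i$ is drawn. The next distribution $\phi_{i+1}$ is the orthogonal projection of $\phi_i$ onto the functions invariant under the other group. Therefore $\phi_i$ is $\eta$-invariant with
\[
\eta^2=4\|\phi_i-\phi_{i+1}\|^2=4\left(\|\phi_i\|^2-\|\phi_{i+1}\|^2\right).
\]
Let $a_i=\|\phi_i\|^2-8\theta$. Claim~\ref{cl:nash} gives $a_i\le4c_1(a_i-a_{i+1})$, that is,
\[
a_{i+1}\le\left(1-\frac1{4c_1}\right)a_i .
\]
Since $a_1\le1$, there is an absolute constant $c'$ such that $\|\phi_i\|^2\le8\theta+2^{-2n}\le9\theta$ for all $i\ge c'n$.

Choose $c$ so that both halves of the circuit have depth at least $c'n$, and write $U=U_2U_1$ for these halves. The inverse $U_2^{-1}$ is again a random translation-invariant circuit. By independence and Cauchy--Schwarz,
\[
\Pr[Uv=w]=\sum_{u\in\Omega_f}\Pr[U_1v=u]\,\Pr[U_2^{-1}w=u]\le9\theta. \qedhere
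\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:nash}]
Choose $B,B'\in\cH$ with uniform reductions mod $t^L+1$, and choose $A\in\SL_2(\cR)$ uniformly, all independently. With $\gH=\gH_1\gH_2$, define the random permutation
\[
W=\gC(A)\cdot\gZ(B')\cdot\gH\gZ(B)\gH
\]
of $\Omega_f$. We compare two estimates for $\E\langle W\phi,\phi\rangle$.

\paragraph{$W$ barely moves $\phi$.}
Direct calculation gives
\[
\gC\mat1b01=\gH_1\,\gZ\mat0b{\bar b}0\,\gH_1,\qquad
\gC\mat10b1=\gH_2\,\gZ\mat0{\bar b}b0\,\gH_2 .
\]
By Lemma~\ref{lem:SL2}, $W$ is therefore a product of six maps, each of the form $M^{-1}\gZ(\cdot)M$ with $M\in K$. Lemma~\ref{lem:relT} gives $\|W\phi-\phi\|\le6(c_0+2)\eta$, and so
\begin{equation}\label{eq:Wlower}
\E\langle W\phi,\phi\rangle\ge\|\phi\|^2-18(c_0+2)^2\eta^2 .
\end{equation}

\paragraph{$W$ spreads each vector with constant probability.}
Identify $\Omega_f$ with the unimodular vectors of $(\Lambda/f)^4$, and fix such a vector $v=(x,z)$. The first factor of $W$ to act sends $v$ to $(x+Bz,z)$. Call $B$ \emph{good for $v$} if $x+Bz$ is unimodular mod $f$.

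Let $\pi$ be an irreducible factor of $f$, of degree $e$. If $\pi\mid z$, then $\pi\nmid x$, and so $\pi\nmid x+Bz$. Otherwise, Lemma~\ref{lem:hermitian} applied to $\pi$ shows that $Bz\bmod\pi$ is uniform on a group of size at least $2^{\lceil3e/2\rceil}$. Apart from $t$, there is one irreducible of degree $1$, one of degree $2$, and at most $2^e/e$ of degree $e$. Hence
\[
\Pr[B\text{ is not good for }v]\le\frac14+\frac18+\sum_{e\ge3}\frac{2^{-\lceil e/2\rceil}}{e}\le\frac14+\frac18+\frac13<\frac34 .
\]
A similar union bound shows that the fraction of vectors in $(\Lambda/f)^2$ that are not unimodular is at most $\frac14+\sum_{e\ge2}2^{-e}/e\le\frac12$.

Fix a good $B$ and put $x'=x+Bz$. Then
\[
Wv=\big(Ax',\,(A^*)^{-1}(z+B'x')\big).
\]
The first component is uniform on the unimodular vectors of $(\Lambda/f)^2$, so it takes any given value with probability at most $2\cdot4^{-d}$. Conditioned on $A$, the second takes any given value with probability at most $2^{-2d+d^\circ/2}$, by Lemma~\ref{lem:hermitian}. So for every $w$,
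\begin{equation}\label{eq:good}
\Pr[Wv=w\text{ and $B$ is good for }v]\le\theta .
\end{equation}

\paragraph{Comparing the estimates.}
Let $Q(v,w)=\Pr[Wv=w\text{ and $B$ is not good for }v]$. The row sums of $Q$ are at most $3/4$. Its column sums are at most $1$, because $W$ is a permutation. By Cauchy--Schwarz,
\[
\sum_{v,w}Q(v,w)\phi(v)\phi(w)\le\sqrt{3/4}\,\|\phi\|^2\le\tfrac78\|\phi\|^2 .
\]
Together with \eqref{eq:good} and $\sum_v\phi(v)=1$, this gives $\E\langle W\phi,\phi\rangle\le\frac78\|\phi\|^2+\theta$. In view of \eqref{eq:Wlower}, the claim holds with $c_1=144(c_0+2)^2$.
\end{proof}

\section{Most Circuits Work Well at Every Rate}\label{sec:main}

We first specify the input.

\begin{definition}[Two-arc input]\label{def:input}
Let $k=n-4b$, where $b$ is an integer with $1\le b\le L/2$. Fix two disjoint arcs of $b$ consecutive cells each. The qubits of the first arc are in the state $\ket0$, and those of the second are in the state $\ket+$. The remaining $k$ qubits are logical.
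\end{definition}

The normalizer $\cN_0$ of this input consists of the vectors $(x,z)$ for which $x$ vanishes on the first arc and $z$ vanishes on the second. Our main theorem says that the output normalizer has essentially no more words of any type than that of a uniformly random stabilizer code.

\begin{theorem}\label{thm:main}
Let $c$ be the constant of Theorem~\ref{thm:spread}, and fix $R\in[0,1)$ and $\eps>0$. Take the two-arc input with $k\le Rn$, and let $U$ be a random translation-invariant circuit of depth $T\ge cn$. With probability at least $1-2^{-\eps(1-R)n/4+o(n)}$, the normalizer $\cN=U\cN_0$ satisfies
\begin{equation}\label{eq:enumerator}
\big|(\cN\setminus\{0\})\cap\cT_\tau\big|\le2^{nH(\tau)-(n-k)+\eps n}\qquad\text{for every type }\tau .
\end{equation}
\end{theorem}

\begin{corollary}[GV bound]\label{cor:GV}
If $R$ and $\delta<3/4$ satisfy \eqref{eq:GV}, then the code of Theorem~\ref{thm:main} has distance more than $\delta n$ with probability $1-2^{-\Omega(n)}$.
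\end{corollary}

\begin{corollary}[Hashing bound]\label{cor:hashing}
With probability $1-2^{-\Omega(n)}$, the code of Theorem~\ref{thm:main} has the following property. For every distribution $\mu$ on $\F_2^2$ with $H(\mu)\le1-R-2\eps$, an error drawn from $\mu^n$ can be recovered from its syndrome with probability $1-2^{-\Omega(n)}$.
\end{corollary}

The implied constants depend on $R$ and on $\delta$ or $\eps$. No claim is made about the running time of the decoder. The main step toward these results is a bound on the probability that a given operator lies in the normalizer.

\begin{lemma}\label{lem:point}
In the setting of Theorem~\ref{thm:main}, let $w\in\Omega_f$. If $d\le b$, then $w\notin\cN$. If $d>b$, then
\[
\Pr[w\in\cN]\le72n\cdot2^{-(n-k)d/L}.
\]
\end{lemma}

\begin{proof}
The circuit permutes $\Omega_f$, so only vectors $v\in\cN_0\cap\Omega_f$ can be sent to $w$. Let $r=d-b$.

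\paragraph{Describing $\cN_0\cap\Omega_f$.}
The components $x_1,x_2$ of such a $v$ vanish on $b$ consecutive cells. So each is $t^j$ times a polynomial of degree less than $L-b$, where $j$ depends only on the arc. That polynomial is divisible by $g$, which has degree $L-d$. The same holds for $z_1,z_2$, with another shift $j'$. Thus $v=gv^0$ with
\[
v^0=(t^jq_1,\ t^jq_2,\ t^{j'}p_1',\ t^{j'}p_2'),
\]
where $q_1,q_2,p_1',p_2'\in\F_2[t]$ have degree less than $r$. If $r\le0$, this forces $v=0$, which proves the first statement.

Now let $r\ge1$. Put $p_i=t^{r-1}\bar q_i$, which is again a polynomial of degree less than $r$. The signature of $v$ is $y+\bar y\bmod f^\circ$, where
\[
y=t^{j'-j-r+1}\,Y,\qquad Y=p_1p_1'+p_2p_2' .
\]

\paragraph{Counting vectors with a given signature.}
By Lemma~\ref{lem:hermitian}, the signature confines $Y$ to at most $2^{d^\circ/2+1}$ residue classes mod $f^\circ$. Since $\deg Y<2r$, each class contains at most $2^{\max\{2r-d^\circ,0\}}$ possible values of $Y$.

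For a fixed $Y$, we claim that there are at most $(4r+1)4^r$ tuples $(p_1,p_2,p_1',p_2')$. Those with $p_1=p_2=0$ contribute at most $4^r$. Otherwise, write $(p_1,p_2)=u\cdot(a_1,a_2)$ with $a_1,a_2$ coprime, and let $m<r$ be the larger of their degrees. Given $m$, there are at most $4^{m+1}$ choices of $(a_1,a_2)$ and at most $2^{r-m}$ choices of $u$. Two solutions $(p_1',p_2')$ differ by $u'\cdot(a_2,a_1)$ for some $u'$ of degree less than $r-m$, so there are at most $2^{r-m}$ of them. Each of the $r$ values of $m$ therefore contributes at most $4^{r+1}$ tuples, as claimed.

\paragraph{Summing the probabilities.}
We apply Theorem~\ref{thm:spread} to each $v\in\cN_0\cap\Omega_f$ with $\sigma(v)=\sigma(w)$. This gives
\begin{align*}
\Pr[w\in\cN]&\le18\cdot2^{-4d+d^\circ/2}\cdot2^{d^\circ/2+1}\cdot2^{\max\{2r-d^\circ,0\}}\cdot(4r+1)4^r\\
&=36(4r+1)\cdot2^{-4d+2r+\max\{2r,d^\circ\}}\\
&\le72n\cdot2^{-\min\{4b,\ d+2b\}} .
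\end{align*}
The last line uses $r=d-b$, $d^\circ\le d$ and $4r+1\le2n$. Both $d$ and $2b$ are at most $L$, so $2bd/L\le\min\{2b,d\}$. Hence
\[
(n-k)d/L=4bd/L\le\min\{4b,\ d+2b\},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a type $\tau$. Let $N_\tau$ be the left side of \eqref{eq:enumerator}, and let $\Delta=nH(\tau)-(n-k)$. By Lemma~\ref{lem:entropy}, $|\cT_\tau\cap\Omega_f|\le2^{nH(\tau)d/L}$. Lemmas~\ref{lem:point} and~\ref{lem:divisors} then give
\[
\E[N_\tau]\le\sum_{\substack{f\mid t^L+1\\ \deg f>b}}72n\cdot2^{\Delta\deg f/L}\le2^{o(n)}\max\{2^{\Delta},\,2^{\Delta b/L}\}.
\]
Suppose first that $\Delta\ge-\eps n/2$. Then $\E[N_\tau]\le2^{\Delta+\eps n/2+o(n)}$. By Markov's inequality, $N_\tau$ exceeds $2^{\Delta+\eps n}$ with probability at most $2^{-\eps n/2+o(n)}$.

Suppose instead that $\Delta<-\eps n/2$. Since $b/L=(n-k)/(2n)\ge(1-R)/2$, the probability that $N_\tau\neq0$ is at most $2^{-\eps(1-R)n/4+o(n)}$. A union bound over the types completes the proof.
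\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GV}]
Apply Theorem~\ref{thm:main} with $0<\eps<1-R-h_2(\delta)-\delta\log3$. For every type of relative weight at most $\delta$, the right side of \eqref{eq:enumerator} is less than $1$. So $\cN$ has no nonzero word of weight at most $\delta n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hashing}]
This is the usual passage from weight enumerators to error probability (cf.\ \cite{SF99}). Assume \eqref{eq:enumerator}. Let $\cE$ be the set of words whose type has entropy at most $H(\mu)+\eps/2$. By \eqref{eq:types}, $|\cE|\le(n+1)^32^{n(H(\mu)+\eps/2)}$. The decoder outputs a word of $\cE$ with the observed syndrome.

An error $e\sim\mu^n$ lies in $\cE$ with probability $1-2^{-\Omega(n)}$. In that case the decoder can fail only if $e+w\in\cE$ for some nonzero $w\in\cN$. The probability $\Pr_e[e+w\in\cE]$ depends only on the type of $w$. By \eqref{eq:types} and \eqref{eq:enumerator}, $\cN\setminus\{0\}$ contains at most a fraction $(n+1)^32^{k-n+\eps n}$ of each $\cT_\tau$. Therefore
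\begin{align*}
\sum_{w\in\cN\setminus\{0\}}\Pr_e[e+w\in\cE]&\le(n+1)^32^{k-n+\eps n}\sum_{w\in\cR^4}\Pr_e[e+w\in\cE]\\
&=(n+1)^32^{k-n+\eps n}\,|\cE|\ \le\ (n+1)^62^{-\eps n/2}. \qedhere
\end{align*}
\end{proof}

\section{Translation-Invariant Codes}\label{sec:invariant}

The two-arc input breaks the symmetry of the ring. In this section we keep the symmetry. Every qubit $(j,1)$ is logical and every qubit $(j,2)$ is in the state $\ket0$. The output code then has rate $1/2$ and is invariant under rotation by one cell.

\begin{theorem}\label{thm:invariant}
Let $c$ be the constant of Theorem~\ref{thm:spread}. Fix $\delta<3/4$ such that $\eps=\frac12-h_2(\delta)-\delta\log3$ is positive. Let $L$ be an odd prime, and suppose that the multiplicative order $e$ of $2$ modulo $L$ is at least $(\log L)^2$. With the input above, a random translation-invariant circuit of depth $T\ge cn$ encodes a code of distance more than $\delta n$, with probability $1-2^{-\Omega(e)}$.
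\end{theorem}

\begin{remark}[Almost all primes qualify]
The integer $2^e-1$ has fewer than $e$ prime factors. So at most $O((\log x)^4)$ primes up to $x$ violate the hypothesis. The condition on $\delta$ is \eqref{eq:GV} at rate $1/2$, and it allows $\delta=0.074$.
\end{remark}

\begin{proof}
Here $\cN_0=\{v:x_2=0\}$. The polynomial $t^L+1$ is the product of $t+1$ and $(L-1)/e$ distinct irreducibles of degree $e$. A word with period polynomial $t+1$ is the same in every cell, so its weight is at least $n/2$. This exceeds $\delta n$, because $\eps>0$ forces $\delta<1/2$. Any other period polynomial $f$ has $j\ge1$ factors of degree $e$. For each $j$ there are at most $2L^j$ such polynomials, and each has $d\ge je$.

Fix such an $f$ and a word $w\in\Omega_f$. We count the vectors $v^0=(x_1,0,z_1,z_2)$ mod $f$ that give the signature $\sigma(w)$. There are $2^d$ choices of $z_2$. By Lemma~\ref{lem:hermitian}, there are at most $2^{d^\circ/2+1}$ choices of $y=\bar x_1z_1\bmod f^\circ$. The ring $\Lambda/f^\circ$ is a product of at most $j+1$ fields, and an element of a finite field $\F$ is a product of two elements in fewer than $2|\F|$ ways. So $y$ arises from at most $2^{j+1+d^\circ}$ pairs $(x_1,z_1)$ mod $f^\circ$. Each such pair has $4^{d-d^\circ}$ lifts mod $f$.

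The count is thus at most $2^{3d-d^\circ/2+j+2}$. By Theorem~\ref{thm:spread},
\[
\Pr[w\in U\cN_0]\le72\cdot2^{j-d}.
\]
By Lemma~\ref{lem:entropy}, $\Omega_f$ has at most $2^{2d(1/2-\eps)}=2^{d-2\eps d}$ words of weight at most $\delta n$. The probability that $U\cN_0$ contains a nonzero word of weight at most $\delta n$ is therefore at most
\[
\sum_{j\ge1}2L^j\cdot72\cdot2^j\cdot2^{-2\eps je}=144\sum_{j\ge1}\left(2L\cdot2^{-2\eps e}\right)^j=2^{-\Omega(e)},
\]
where we used $e\ge(\log L)^2$.
\end{proof}

\end{document}
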